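\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[A posteriori collapse on CCR]{A Posteriori Collapse on CCR for Arbitrary Initial States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The posterior dynamics of a quasi-free open system under a continual diffusive observation is studied for arbitrary, not necessarily Gaussian, initial states. The collapse is shown to be governed by one deterministic operator $K_t$, computed from the Riccati equation. The mean infidelity between the posterior state and the Gaussian Kalman state is at most $3\|K_t\|$ times the initial mean number of quanta. This bound is optimal up to the constant, and it holds for finitely or infinitely many modes, time-dependent coefficients and incomplete observation. All initial states collapse to Gaussian ones if and only if $K_t\to0$ strongly. For a stationary system with finitely many modes this is reduced to an algebraic condition strictly weaker than detectability, the exact order of $\|K_t\|$ is found, and it is proved that all states collapse exponentially if and only if the system is observable.
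\end{abstract}

\maketitle

\section{Introduction}

A quantum system which is observed continuously is expected to forget its preparation. If the Hamiltonian is quadratic and the coupling to the meter is linear, its posterior state should moreover become Gaussian, and pure when the whole output is registered. Belavkin \cite{Bel} solved the Langevin equation of such a quasi-free system on a general CCR algebra. He proved that a Gaussian initial state has a Gaussian posterior, given by a quantum Kalman filter, and deduced exponential collapse to a pure state in a stationary gauge-invariant example with complete complex observation. That argument follows the covariance, and so concerns Gaussian initial states.

For Gaussian states the stationary problem has since been treated by Riccati theory, where the relevant hypothesis is detectability \cite{WD,BQD}. For other states, almost sure convergence to a Gaussian wave function was proved by Bassi, D\"urr and Kolb \cite{BDK} for a free particle with observed position, completing work of Kolokoltsov \cite{Kol} and others. Explicit solutions for linear systems with arbitrary initial states are given in \cite{WWD}, and their late-time behaviour in a bosonic model is discussed in \cite{BF}. Unobserved quasi-free systems with an invariant state are analysed in \cite{GP}. The general criteria and rates for purification and filter stability \cite{MK,vH,BAGG} are essentially finite-dimensional, and the criterion of \cite{MK} fails in infinite dimension \cite{GV}. For the classical linear filter with a non-Gaussian initial law, weak stability is due to Ocone and Pardoux \cite{OP}. Exponential stability in total variation was recently obtained by Nguyen and Park \cite{NP}, assuming detectability and nondegenerate signal noise.

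In this paper we find the necessary and sufficient condition for the collapse of all initial states in the quasi-free model of \cite{Bel}, together with its speed. Let $P_t$ be the covariance of the Kalman filter, $\Psi_t$ the propagator of its error, and $K_t=\Psi_t^\top P_t^{-1}\Psi_t$. Let $\Delta_t^\rho$ be the infidelity between the Kalman state and the posterior state for the initial density operator $\rho$, and let $N$ be the number operator. Theorem \ref{th1} gives
\[
1-e^{-r\|K_t\|}\le\sup_{\tr\rho N\le r}\E_\rho\Delta_t^\rho\le3r\|K_t\|,
\]
and an exact formula for $\E_\rho\Delta^\rho_t$ when the observation is complete and the reference state is pure. No stationarity, detectability or finiteness of the number of modes is assumed. By Theorem \ref{th2}, forgetting of the initial state and asymptotic Gaussianity are both equivalent to $K_t\to0$. Theorems \ref{th3} and \ref{th4} classify the stationary systems with finitely many modes. It turns out that detectability is not necessary for the collapse of all states, and is not sufficient for their exponential collapse.

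The main tool is a dimension-free Poincar\'e inequality for the fidelity on a CCR algebra. Its proof borrows from the solution of the Gaussian optimizer conjecture \cite{GHG} the observation that a phase-conjugating channel is, up to a transposition, an attenuator followed by an amplifier. We also use the submartingale property of the fidelity, found for finite-dimensional filters by Rouchon \cite{Rou}, and prove it in the generality needed here.

\section{A quasi-free model with an arbitrary initial state}

All Hilbert spaces are separable. In a complex space $\h$ the product $(f|g)$ is linear in $g$, and $\langle f,g\rangle=\Re(f|g)$. On the Fock space $\cF(\h)$ we have the fields $\Phi(f)=a(f)+a^*(f)$, with $[\Phi(f),\Phi(g)]=2i\Im(f|g)$. We write $\Gamma$, $\dd\Gamma$ for second quantization, $N=\dd\Gamma(1)$, and $|\alpha\rangle$ for the unit coherent vectors, $a(f)|\alpha\rangle=(f|\alpha)|\alpha\rangle$.

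For a closed real subspace $E\subseteq\h$, let $p_E$ be the $\langle\cdot,\cdot\rangle$-orthogonal projection on $E$, and $\cR(E)=\{e^{i\Phi(f)}\mid f\in E\}''$. The complex-linear part of a real-linear operator $K$ is $\hat K=\frac12(K-iKi)$. It satisfies $\|\hat K\|\le\|K\|$ and is positive if $K$ is. For a real orthonormal basis $\{f_j\}$ of $E$,
\begin{equation}\label{hatp}
\dd\Gamma(\hat p_E)=\tfrac12\sum_j a^*(f_j)a(f_j).
\end{equation}

As in \cite{Bel}, the system is described in the representation associated with a Gaussian reference state of unit covariance. Thus $\Xi$ is a closed real subspace of a complex space $\h_0$, and $R(\xi)=\Phi(\xi)$ for $\xi\in\Xi$. Then
\[
[R(\xi),R(\eta)]=2i\langle\xi,S\eta\rangle
\]
with a skew-symmetric, possibly degenerate, contraction $S$ on $\Xi$. An \emph{initial state} is any density operator $\rho$ on $\cF(\h_0)$. For $\Xi=\h_0=\mathbb C^n$ these are all the density operators of a system with $n$ modes.

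Let $\mathfrak l$ be a real Hilbert space of channels. The Hamiltonian $\frac14\langle R,G_tR\rangle$ and the coupling operators $L=\frac12(C_t+iD_t)R$ are specified by strongly measurable families of bounded operators $G_t=G_t^\top$ on $\Xi$ and $C_t,D_t:\Xi\to\mathfrak l$. We suppose that $\|G_t\|+\|C_t\|^2+\|D_t\|^2$ is locally integrable. A linear term in the Hamiltonian, or a nonzero reference mean, would only add deterministic shifts.

The observed channels form the range of an orthoprojection $\Pi$ in $\mathfrak l$, and we put $\bar C=\Pi C$, $\bar D=\Pi D$, $C'=C-\bar C$, $D'=D-\bar D$. The observation is \emph{complete} if $\Pi=1$. We speak of the \emph{pure case} if $\Pi=1$ and $\Xi=\h_0$. The model is defined by the linear Langevin and output equations
\begin{equation}\label{lang}
\dd R=AR\,\dd t+S(C^\top\dd V-D^\top\dd Q),\qquad \dd Y=\bar CR\,\dd t+\Pi\,\dd Q,
\end{equation}
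where $A=S\bigl(G+\frac12(C^\top D-D^\top C)\bigr)$. They hold on $\cF(\h)$ with $\h=\h_0\oplus L^2(\mathbb R_+;\mathfrak l_{\mathbb C})$. The noises are $\int\langle g,\dd Q\rangle=\Phi(g)$ and $\int\langle g,\dd V\rangle=\Phi(ig)$ for real $g$, and the total state is $\rho\otimes|0\rangle\langle0|$.

We recall two results of \cite{Bel} in this notation. By \cite[Theorem 3]{Bel} and the remarks after it, the solution is $R(t,\xi)=\Phi(r_t\xi)$ with a bounded real-linear $r_t:\Xi\to\h$. The integrals $\int_0^t\langle g,\dd Y\rangle$ are also fields, and we denote the closed real span of their vectors by $\cY_t$, $t\le\infty$. With $\cZ_t=\cY_t+r_t\Xi$, preservation of the CCR and nondemolition read
\begin{equation}\label{nd}
\Im(r_t\xi|r_t\eta)=\langle\xi,S\eta\rangle,\qquad \Im(y|z)=0\quad(y\in\cY_t,\ z\in\cZ_t).
\end{equation}
Next put
\[
\tilde A=A+S\bar D^\top\bar C,\qquad M=\bar C^\top\bar C,\qquad \Sigma=S(C^\top C+D'^\top D')S^\top .
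\]
By \cite[Theorem 4]{Bel}, for $\rho=|0\rangle\langle0|$ the posterior state is Gaussian, with mean and covariance given by
\begin{align}
\dd\vartheta&=A\vartheta\,\dd t+(P\bar C^\top-S\bar D^\top)(\dd Y-\bar C\vartheta\,\dd t),&\vartheta_0&=0,\label{kal}\\
\dot P&=\tilde AP+P\tilde A^\top+\Sigma-PMP,&P_0&=1.\label{ric}
\end{align}
In one-particle terms, $\vartheta_t(\xi)=\Phi(p_{\cY_t}r_t\xi)$, and the error $\varepsilon_t=(1-p_{\cY_t})r_t$ satisfies $\|\varepsilon_t\xi\|^2=\langle\xi,P_t\xi\rangle$.

Subtracting (\ref{kal}) from (\ref{lang}), we see that the $\h_0$-component of $\varepsilon_t\xi$ is $\Psi_t^\top\xi$, where
\begin{equation}\label{psi}
\dot\Psi=(\tilde A-PM)\Psi,\qquad\Psi_0=1.
\end{equation}
Hence $P_t\ge\Psi_t\Psi_t^\top$ is boundedly invertible, and the real spaces $\cE_t=\varepsilon_t\Xi$ and $\cZ_t=\cY_t\oplus\cE_t$ are closed. Differentiation shows that $P_t^{-1}$ solves (\ref{ric}) after the substitution
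\begin{equation}\label{dual}
(\tilde A,\Sigma,M)\mapsto(-\tilde A^\top,M,\Sigma).
\end{equation}
Let $\h_{>t}=L^2((t,\infty);\mathfrak l_{\mathbb C})$. The solution of (\ref{lang}) is adapted and can be restarted at time $t$, so
\begin{equation}\label{mark}
\cZ_t\subseteq\h\ominus\h_{>t},\qquad\cZ_s\subseteq\cZ_t\oplus\h_{>t}\quad(s\ge t).
\end{equation}

We can now describe the posterior state for any $\rho$. Let $\cB_t$ be the filtration of $Y$, let $\PP_\rho$ be its law, and write $\PP_0$ for the law when $\rho$ is the vacuum. Let $\mathfrak k_t=\h\ominus(\cY_t\oplus i\cY_t)$; by (\ref{nd}), $\cE_t\subseteq\mathfrak k_t$. The Segal isomorphism gives
\[
\cF(\h)=L^2\bigl(\cB_t,\PP_0;\cF(\mathfrak k_t)\bigr),
\]
so that a vector $\psi\otimes|0\rangle$ becomes a random vector $\psi_t\in\cF(\mathfrak k_t)$. For $\rho=\sum_i|\psi^i\rangle\langle\psi^i|$ put
\[
\theta_t^\rho=\sum_i|\psi_t^i\rangle\langle\psi_t^i|,\qquad\ell_t^\rho=\tr\theta_t^\rho,\qquad\pi_t^\rho=(\theta_t^\rho/\ell_t^\rho)\big|_{\cR(\cE_t)}.
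\]
Then $\ell_t^\rho=\dd\PP_\rho/\dd\PP_0$ on $\cB_t$, also for $t=\infty$. For every bounded $\cB_t$-measurable $\chi$,
\[
\tr\bigl[(\rho\otimes|0\rangle\langle0|)\,\chi\, e^{iR(t,\xi)}\bigr]=\E_\rho\bigl[\chi\,e^{i\vartheta_t(\xi)}\pi_t^\rho(e^{i\Phi(\varepsilon_t\xi)})\bigr].
\]
Thus $\pi_t^\rho$ is the posterior state, defined as a conditional expectation, shifted by the Kalman mean. The shift does not depend on $\rho$ and affects neither distances nor Gaussianity nor purity. We therefore call $\pi_t^\rho$ itself the posterior state. Almost sure statements in continuous time refer to separable versions of the real processes concerned.

For $\rho=|\alpha\rangle\langle\alpha|$, $\alpha\in\h_0$, we use the index $\alpha$. Coherent vectors factorize, so $\pi_t^\alpha$ is the nonrandom restriction of $|\alpha\rangle$ to $\cR(\cE_t)$, and
\begin{equation}\label{coh}
\ell_t^\alpha=\exp\{2\Phi(p_{\cY_t}\alpha)-2\|p_{\cY_t}\alpha\|^2\},\qquad t\le\infty.
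\end{equation}
The states $\pi_t^\alpha$ are Gaussian with covariance $P_t$, and $\pi_t^0$ is the Kalman state.

\section{A Poincar\'e inequality for the fidelity on CCR}

The fidelity $F(\varphi,\omega)$ of two positive normal functionals on a von Neumann algebra is the supremum of $|(\psi|\psi')|^2$ over vectors representing them in a common representation. We use the following standard facts \cite{Uhl,Alb,AU}. The Bures distance
\[
b(\varphi,\omega)=\inf\|\psi-\psi'\|=\bigl(\varphi(1)+\omega(1)-2\sqrt{F}\,\bigr)^{1/2}
\]
is a metric. For states,
\begin{equation}\label{fvg}
1-F\le b^2\le2(1-F),\qquad\|\varphi-\omega\|\le2\sqrt{1-F}.
\end{equation}
With $h$ running over the positive invertible elements of the algebra,
\begin{equation}\label{alb}
F=\inf_h\varphi(h)\,\omega(h^{-1}),\qquad2\sqrt F=\inf_h\{\varphi(h)+\omega(h^{-1})\}.
\end{equation}
In particular $F$ is superadditive in $\varphi$ and does not decrease on restriction to a subalgebra. It is unchanged when both functionals are tensored with the same state. By (\ref{alb}) and Kaplansky's theorem, it is the limit of the fidelities on an increasing generating sequence of subalgebras, and $\sqrt F$ is additive over direct integrals.

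Let $E$ be a closed real subspace of a complex space $\mathfrak k$. For a positive trace class operator $\theta$ on $\cF(\mathfrak k)$, let $F_E(\theta)$ be the fidelity of $\theta$ and the vacuum $\omega$ on $\cR(E)$, and put
\[
\delta_E(\theta)=\bigl(\tr\theta-F_E(\theta)\bigr)^{1/2}=\min_{c\ge0}b(\theta|_{\cR(E)},c\,\omega).
\]
Then $\delta_E^2$ is countably subadditive, and for vectors
\begin{equation}\label{lip}
|\delta_E(\psi)-\delta_E(\psi')|\le\|\psi-\psi'\|.
\end{equation}
For a coherent vector we have
\begin{equation}\label{fcoh}
F_E(|\alpha\rangle)=\exp(-\|p_E\alpha\|^2).
\end{equation}
Indeed, $|\alpha\rangle$ and $|p_E\alpha\rangle$ agree on $\cR(E)$, which gives the inequality $\ge$. The two normal distributions of $\Phi(p_E\alpha)$ give the opposite one.

\begin{lemma}\label{lem1}
For every $E$ and $\theta$, we have $\delta_E(\theta)^2\le3\tr\theta\,\dd\Gamma(\hat p_E)$.
\end{lemma}

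\textbf{Proof.} By the properties above we may suppose that $\theta=|\psi\rangle\langle\psi|$ and that $E$ is finite-dimensional. Choose a real orthonormal basis $f_k,f_k',g_l$ of $E$ in which the skew form $\Im(\cdot|\cdot)$ is canonical. That is, $\Im(f_k|f_k')=s_k\in(0,1]$, and all other pairs give zero. Put $q_k=(1-s_k)/(1+s_k)$. The vectors $f_k\mp if_k'$ are orthogonal and have squared norms $2(1\pm s_k)$. This gives the Araki--Woods form
\[
f_k=\frac{u_k+\sqrt{q_k}\,v_k}{\sqrt{1+q_k}},\qquad f_k'=i\,\frac{u_k-\sqrt{q_k}\,v_k}{\sqrt{1+q_k}},
\]
where $u_k,v_k,g_l$ are orthonormal in the complex sense. (If $q_k=0$, we adjoin a mode $v_k$ in the vacuum.) Writing $n(f)=a^*(f)a(f)$, we get from (\ref{hatp})
\[
\dd\Gamma(\hat p_E)=\sum_k\frac{n(u_k)+q_kn(v_k)}{1+q_k}+\frac12\sum_ln(g_l).
\]
Let $I=\{k\mid q_k\le\frac12\}$, $N_u=\sum_{k\in I}n(u_k)$ and $N_v=\sum_{k\in I}q_kn(v_k)$. Let $N_*$ be the total number of quanta in the remaining modes, namely the $g_l$ and the $u_k,v_k$ with $k\notin I$. These three operators commute, and
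\begin{equation}\label{three}
2N_u+2N_v+N_*\le3\,\dd\Gamma(\hat p_E).
\end{equation}
Write $\langle X\rangle=(\psi|X\psi)$. Let $\psi'$ be the projection of $\psi$ on $\ker N_*$, and $\psi''$ the projection of $\psi'$ on $\ker N_u$. The span of $f_k,f_k'$, $k\in I$, is
\[
E_1=\Bigl\{\sum_{k\in I}(z_ku_k+\sqrt{q_k}\,\bar z_kv_k)\Bigm| z\in\mathbb C^I\Bigr\}.
\]

Firstly we remove the remaining modes. Let $h\in\cR(E)$ be positive and invertible, and let $h_1\in\cR(E_1)$ be the partial expectation of $h^{-1}$ in the vacuum of those modes. The Schur complement inequality gives $h\ge h_1^{-1}\otimes|0\rangle\langle0|$. Hence
\[
(\psi|h\psi)\,\omega(h^{-1})\ge(\psi'|h_1^{-1}\psi')\,\omega(h_1)\ge F_{E_1}(\psi'),
\]
and so $F_E(\psi)\ge F_{E_1}(\psi')$. Since $\|\psi-\psi'\|^2\le\langle N_*\rangle$ and $\|\psi'-\psi''\|^2\le\langle N_u\rangle$, we obtain with (\ref{lip})
\begin{equation}\label{step}
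\delta_E(\psi)^2\le\langle N_*\rangle+\bigl(\langle N_u\rangle^{1/2}+\delta_{E_1}(\psi'')\bigr)^2.
\end{equation}

Secondly we estimate the last term. The reduction of $\psi''$ to the modes $u_k,v_k$, $k\in I$, is $|0\rangle\langle0|\otimes\tau$ with a positive operator $\tau$ on $\cF(\mathbb C^I)$. Put $\chi_\tau(z)=e^{|z|^2/2}\tr\tau e^{i\Phi(z)}$. Transposition in the number basis preserves positivity and occupation numbers, and replaces $\chi_\tau(z)$ by $\chi_\tau(\bar z)$. Pass the $k$-th mode of the transposed operator through a beam splitter of transmissivity $q_k$, with vacuum in the other port. This yields a positive operator $\tau'$ with
\[
\chi_{\tau'}(z)=\chi_\tau(\sqrt q\,\bar z),\qquad\tr\tau'N=(\psi''|N_v\psi'')\le\langle N_v\rangle.
\]
By the first identity, $|0\rangle\langle0|\otimes\tau$ and $\tau'\otimes|0\rangle\langle0|$ agree on all the operators $e^{i\Phi(z\oplus\sqrt q\bar z)}$, and hence on $\cR(E_1)$. Therefore
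\[
\delta_{E_1}(\psi'')^2\le\tr\tau'-\langle0|\tau'|0\rangle\le\tr\tau'N\le\langle N_v\rangle.
\]
The lemma now follows from (\ref{step}) and (\ref{three}).\hfill$\Box$

\medskip
\textbf{Remark 1.} If $\cR(E)$ is commutative, $\delta_E^2$ is the variance of the square root of a density, and Lemma \ref{lem1} is a form of the Gaussian Poincar\'e inequality. Taking $E=\mathbb R\subset\mathbb C$ and a small real $\alpha$ in (\ref{fcoh}) shows that $3$ cannot be replaced by a constant less than $2$.

\section{A posteriori collapse under a general continual observation}

We measure the deviation from the Kalman state by $\Delta_t^\rho=1-F(\pi_t^\rho,\pi_t^0)$. It will be estimated through the real-linear operator on $\h_0$
\begin{equation}\label{K}
K_t=\Psi_t^\top P_t^{-1}\Psi_t\,p_\Xi .
\end{equation}

\begin{lemma}\label{lem2}
The operator $K_t$ is the compression of $p_{\cE_t}$ to $\h_0$, and $0\le K_s\le K_t\le1$ for $s\ge t$. In the pure case $\cE_t$ is a complex subspace, so that $K_t=\hat K_t$.
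\end{lemma}

\textbf{Proof.} For $\alpha\in\h_0$,
\[
\|p_{\cE_t}\alpha\|^2=\sup_{\xi\ne0}\frac{\langle\Psi_t^\top\xi,\alpha\rangle^2}{\langle\xi,P_t\xi\rangle}=\langle\alpha,K_t\alpha\rangle.
\]
The left side is $\|p_{\cZ_t}\alpha\|^2-\|p_{\cY_t}\alpha\|^2$. Here the first term decreases in $t$ by (\ref{mark}), and the second increases.

In the pure case $S^\top=S^{-1}=-S$, $\Sigma=SMS^\top$ and $\tilde AS=-S\tilde A^\top$. So conjugation by $S$ undoes the substitution (\ref{dual}), and $S^\top P_t^{-1}S=P_t$ by uniqueness in (\ref{ric}). By (\ref{nd}), $\langle\varepsilon_t\eta,i\varepsilon_t\xi\rangle=-\langle\eta,S\xi\rangle$. Thus
\[
\|p_{\cE_t}i\varepsilon_t\xi\|^2=\langle S\xi,P_t^{-1}S\xi\rangle=\|\varepsilon_t\xi\|^2,
\]
which means that $i\varepsilon_t\xi\in\cE_t$.\hfill$\Box$

\begin{lemma}\label{lem3}
The process $\Delta_t^\rho$ is a $\PP_\rho$-supermartingale.
\end{lemma}

\textbf{Proof.} Put $X_t=\ell_t^\rho(1-\Delta_t^\rho)=F_{\cE_t}(\theta_t^\rho)$, and let $s\ge t$, $B\in\cB_t$. Compress $\rho\otimes|0\rangle\langle0|$ and the vacuum by the projection $1_B$. On $\cR(\cZ_s)=L^\infty(\cB_s)\bar\otimes\cR(\cE_s)$ the resulting functionals have root fidelity $\E_0[1_B\sqrt{X_s}]$.

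By (\ref{mark}) this algebra lies in $\cR(\cZ_t)\bar\otimes\cR(\h_{>t})$. There both functionals are products with the vacuum of $\h_{>t}$, so their root fidelity is $\E_0[1_B\sqrt{X_t}]$. By monotonicity, $\sqrt{X_t}$ is a $\PP_0$-submartingale. Hence so is $X_t$, and this is the assertion.\hfill$\Box$

\begin{theorem}\label{th1}
Let $N_t=\dd\Gamma(\hat K_t)$. For every initial state $\rho$ and every $t\ge0$,
\begin{equation}\label{main}
\E_\rho\Delta_t^\rho\le3\tr\rho N_t,\qquad\E_\rho\Delta_t^\rho\le4\tr\rho\min(1,N_t).
\end{equation}
For coherent states, $\Delta_t^\alpha=1-e^{-\langle\alpha,K_t\alpha\rangle}$. Consequently, for all $r>0$,
\begin{equation}\label{two}
1-e^{-r\|K_t\|}\le\sup_{\tr\rho N\le r}\E_\rho\Delta_t^\rho\le\min(1,3r\|K_t\|).
\end{equation}
In the pure case the Kalman state $\pi_t^0$ is pure, and
\begin{equation}\label{exact}
\E_\rho F(\pi_t^\rho,\pi_t^0)=\tr\rho\,\Gamma(1-K_t).
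\end{equation}
\end{theorem}

\textbf{Proof.} By Lemma \ref{lem1},
\[
\ell_t^\rho\Delta_t^\rho=\delta_{\cE_t}(\theta_t^\rho)^2\le3\tr\theta_t^\rho\,\dd\Gamma(\hat p_{\cE_t}).
\]
The $\PP_0$-mean of the last trace is the expectation of $\dd\Gamma(\hat p_{\cE_t})$ in $\rho\otimes|0\rangle\langle0|$. By Lemma \ref{lem2} this is $\tr\rho N_t$, which proves the first bound.

For the second bound it suffices, by subadditivity, to take $\rho=|\psi\rangle\langle\psi|$. Split $\psi=\psi'+\psi''$ by the spectral projections $N_t\le1$ and $N_t>1$. Then (\ref{lip}), the first bound and the Schwarz inequality give
\[
\bigl(\E_0\,\delta_{\cE_t}(\psi_t)^2\bigr)^{1/2}\le\sqrt3\,(\psi'|N_t\psi')^{1/2}+\|\psi''\|\le2\,(\psi|\min(1,N_t)\psi)^{1/2}.
\]
The formula for coherent states is (\ref{fcoh}). Together with $N_t\le\|K_t\|N$ it gives (\ref{two}).

In the pure case $\cR(\cE_t)$ is the algebra of all bounded operators on $\cF(\cE_t)$, and $\pi_t^0$ is its vacuum. So the fidelity is the posterior probability of the projection $\Gamma(1-p_{\cE_t})$. The compression of this projection to $\cF(\h_0)$ is $\Gamma(1-K_t)$, which proves (\ref{exact}).\hfill$\Box$

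\medskip
Let $\mathcal G_t$ be the set of Gaussian states on $\cR(\cE_t)$, that is, of normal states in which each $\Phi(f)$, $f\in\cE_t$, has a normal distribution. Distances between states are taken in norm.

\begin{theorem}\label{th2}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $K_t\to0$ strongly as $t\to\infty$;
\item[(b)] for every $\rho$, $\|\pi_t^\rho-\pi_t^0\|\to0$ $\PP_\rho$-almost surely;
\item[(c)] for every $\rho$, $\dist(\pi_t^\rho,\mathcal G_t)\to0$ in $\PP_\rho$-probability.
\end{enumerate}
In the pure case they are also equivalent to
\begin{enumerate}
\item[(d)] for every $\rho$, $\tr(\pi_t^\rho)^2\to1$ in $\PP_\rho$-probability.
\end{enumerate}
\end{theorem}

\textbf{Proof.} Under (a), $N_t\to0$ strongly on each subspace with a fixed number of quanta. So $\min(1,N_t)\to0$ strongly, and $\E_\rho\Delta_t^\rho\to0$ by (\ref{main}). Lemma \ref{lem3} gives the maximal inequality
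\begin{equation}\label{max}
\PP_\rho\Bigl(B\cap\Bigl\{\sup_{s\ge t}\Delta_s^\rho>\epsilon\Bigr\}\Bigr)\le\epsilon^{-1}\E_\rho[1_B\Delta_t^\rho],\qquad B\in\cB_t.
\end{equation}
With (\ref{fvg}) this proves (b). Clearly (b) implies (c), and also (d) in the pure case.

Suppose that (a) fails. By Lemma \ref{lem2} there is an $\alpha$ with $\kappa_t=\langle\alpha,K_t\alpha\rangle\downarrow\kappa>0$. For $\rho=\frac12(|0\rangle\langle0|+|\alpha\rangle\langle\alpha|)$ we have
\[
\pi_t^\rho=(1-w_t)\pi_t^0+w_t\pi_t^\alpha,\qquad w_t=\ell_t^\alpha/(1+\ell_t^\alpha).
\]
By (\ref{coh}), $w_t$ almost surely has a limit in $(0,1)$. In the state $\pi^\rho_t$ the field $\Phi(p_{\cE_t}\alpha)/\sqrt{\kappa_t}$ has the distribution
\[
(1-w_t)\,\mathcal N(0,1)+w_t\,\mathcal N(2\sqrt{\kappa_t},1).
\]
This converges in variation to a law which is not normal. The normal laws, degenerate ones included, form a closed set, so (c) fails. In the pure case $1-\tr(\pi_t^\rho)^2=2w_t(1-w_t)(1-e^{-\kappa_t})$, so (d) fails too.\hfill$\Box$

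\medskip
\textbf{Remark 2.} Under (a), a filter started from a wrong state $\rho'$ with $\PP_\rho\ll\PP_{\rho'}$ satisfies $\|\pi_t^\rho-\pi_t^{\rho'}\|\to0$ $\PP_\rho$-almost surely. The second bound in (\ref{main}) also gives rates for states of infinite energy: $\E_\rho\Delta_t^\rho\le4\|K_t\|^\sigma\tr\rho N^\sigma$ for $0<\sigma\le1$.

\section{A stationary quasi-free dynamics and the rates of collapse}

From now on $\Xi=\h_0=\mathbb C^n$, regarded as $\mathbb R^{2n}$, and $G,C,D$ are constant. The observation may be incomplete. The letter $c$ denotes positive constants independent of $t$ and $\rho$, and $\asymp$ means equality up to such constants for $t\ge1$.

Let $\cU$ be the largest $\tilde A$-invariant subspace of $\ker M$. Since $A=\tilde A$ on $\ker M$, it is the unobservable subspace $\bigcap_k\ker\bar CA^k$. Let $\cV$ be the largest $\tilde A^\top$-invariant subspace of $\ker\Sigma$. Consider the conditions
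\begin{enumerate}
\item[(C)] $\cU\perp\cV$, and all eigenvalues of $A|\cU$ have $\Re\lambda\le0$;
\item[(D)] all eigenvalues of $A|\cU$ have $\Re\lambda<0$ (detectability).
\end{enumerate}
The system is \emph{observable} if $\cU=0$.

The CCR relate the two subspaces. We have $\tilde A=S(\tilde G+Z)$ with $\tilde G$ symmetric and $Z=\frac12(C'^\top D'-D'^\top C')$. If $\eta\in\cV$, then $CS\eta=0$ and $D'S\eta=0$. Hence $MS\eta=0$ and $ZS\eta=0$, so that
\begin{equation}\label{UV}
\tilde AS\eta=-S\tilde A^\top\eta\quad(\eta\in\cV),\qquad S\cV\subseteq\cU.
\end{equation}
Thus the spectrum of $-\tilde A^\top|\cV$ is contained in that of $A|\cU$. In particular (D) implies (C), since then $\langle w,\eta\rangle=\langle e^{t\tilde A}w,e^{-t\tilde A^\top}\eta\rangle\to0$ for $w\in\cU$, $\eta\in\cV$. For a complete observation $Z=0$ and $\Sigma=SMS^\top$, whence $S\cV=\cU$. In that case $\cU\perp\cV$ says that the symplectic form vanishes on $\cU$.

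By a \emph{path} we mean a solution of $\dot x=\tilde Ax+\Sigma^{1/2}u$ with $u\in L^2_{\rm loc}$. Its \emph{cost} is $J_t=\int_0^t(|u|^2+\langle x,Mx\rangle)\dd s$. The controllable subspace of this equation is $\cV^\perp$. Along a path,
\[
\frac{\dd}{\dd t}\langle x,P^{-1}x\rangle=|u|^2+\langle x,Mx\rangle-|u-\Sigma^{1/2}P^{-1}x|^2,
\]
which gives the classical formula
\begin{equation}\label{var}
\langle z,P_t^{-1}z\rangle=\min\{|x_0|^2+J_t\mid x_t=z\}.
\end{equation}
For $w\in\cU$ we may replace $x_s$ by $e^{s\tilde A}w-x_s$ without changing the cost. Hence
\begin{equation}\label{varw}
|P_t^{-1/2}e^{t\tilde A}w|^2=\min\{|w-x_0|^2+J_t\mid x_t=0\}.
\end{equation}
The second part of the next lemma is a quantitative form of null controllability with vanishing energy, cf.\ \cite{PZ}.

\begin{lemma}\label{lem4}
Under {\rm(C)}, $\|P_t\|+\|P_t^{-1}\|$ grows at most polynomially, and under {\rm(D)} it is bounded. Under {\rm(C)}, for $w\in\cU$, $\eta\in\cV$ and $t\ge2$,
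\[
|P_t^{-1/2}e^{t\tilde A}w|^2\le c|w|^2/t,\qquad|P_t^{1/2}e^{-t\tilde A^\top}\eta|^2\le c|\eta|^2/t.
\]
\end{lemma}

\textbf{Proof.} We use only that $\cU\perp\cV$ and that the spectra of $\tilde A|\cU$ and $-\tilde A^\top|\cV$ lie in the closed, respectively open, left half-plane. These hypotheses are invariant under (\ref{dual}), which exchanges $\cU$ and $\cV$. So it suffices to prove the assertions about $P_t^{-1}$.

The spectrum of $\tilde A$ on $\Xi/\cV^\perp$ is that of $\tilde A^\top|\cV$. By the pole assignment theorem \cite{Won}, there is a matrix $\Lambda$ such that $A_1=\tilde A+\Sigma^{1/2}\Lambda$ has its spectrum in the closed, respectively open, right half-plane. The path $x_s=e^{(s-t)A_1}z$, $u=\Lambda x$, in (\ref{var}) gives the bounds on $\|P_t^{-1}\|$.

Let $A_0=\tilde A|\cU$ and $W_T=\int_0^Te^{-sA_0}e^{-sA_0^\top}\dd s$. The components of $e^{-sA_0^\top}\xi$ in the root subspaces are $e^{-\lambda s}p_\lambda(s)$, where $|e^{-\lambda s}|\ge1$ and the $p_\lambda$ are polynomials of degree less than $2n$. For such polynomials $\int_0^T|p|^2\dd s\ge cT|p(0)|^2$, by scaling. Hence $W_T\ge cT$.

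Put $g_s=-e^{-sA_0^\top}W_T^{-1}w$ on $[0,T]$, and $g_s=0$ elsewhere. The solution $v_s\in\cU$ of $\dot v=A_0v+g$, $v_0=w$, vanishes for $s\ge T$, and
\[
\|g\|_{L^2}^2=\langle w,W_T^{-1}w\rangle\le c|w|^2/T.
\]
Since $\cU\subseteq\cV^\perp$, there are smooth paths $X_rz$ with controls $U_rz$, $0\le r\le1$, linear in $z\in\cU$, such that $X_0z=z$ and $X_1z=0$. Differentiation shows that
\[
x_s=v_s-\int_0^1X_rg_{s-r}\dd r,\qquad u_s=-\int_0^1U_rg_{s-r}\dd r
\]
is a path with $x_0=w$ and $x_{T+1}=0$. As $Mv_s=0$, its cost is at most $c\|g\|_{L^2}^2$ by Young's inequality. Now apply (\ref{varw}) with $t=T+1$.\hfill$\Box$

\medskip
The exponential rate will be read from the Hamiltonian matrix
\[
\mathbf H=\begin{pmatrix}\tilde A&-\Sigma\\-M&-\tilde A^\top\end{pmatrix}.
\]
Its spectrum, with multiplicities, is symmetric about the origin. Let $\gamma$ be the distance from this spectrum to the imaginary axis, and $\nu$ the largest size of a Jordan block of $\mathbf H$ with $\Re\lambda=-\gamma$.

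\begin{theorem}\label{th3}
The collapse of all initial states, in the sense of Theorem \ref{th2}, takes place if and only if {\rm(C)} holds. More precisely:
\begin{enumerate}
\item[(i)] if {\rm(C)} fails, then $\|K_t\|\asymp1$;
\item[(ii)] if {\rm(C)} holds and {\rm(D)} fails, then $\|K_t\|\asymp1/t$;
\item[(iii)] if {\rm(D)} holds, then $\gamma>0$ and $\|K_t\|\asymp t^{2\nu-2}e^{-2\gamma t}$.
\end{enumerate}
\end{theorem}

\textbf{Proof.} If $(x_t,\xi_t)=e^{t\mathbf H}(x_0,\xi_0)$, then $x_t+P_t\xi_t$ solves the differential equation in (\ref{psi}). Hence
\begin{equation}\label{key}
\langle\alpha,K_t\alpha\rangle=|P_t^{-1/2}x_t+P_t^{1/2}\xi_t|^2,\qquad\alpha=x_0+\xi_0.
\end{equation}
Among these solutions are $(e^{t\tilde A}w,0)$ for $w\in\cU$ and $(0,e^{-t\tilde A^\top}\eta)$ for $\eta\in\cV$. In particular (\ref{varw}) equals $\langle w,K_tw\rangle$.

We first prove (i). A path with $x_t=0$ has $x_0=-\int_0^te^{-s\tilde A}\Sigma^{1/2}u_s\dd s$. So $x_0\in\cV^\perp$ and $|\Pi_+x_0|^2\le cJ_t$, where $\Pi_+$ is the spectral projection of $\tilde A$ for $\Re\lambda>0$. If $K_t\to0$, the minimizers in (\ref{varw}) have $x_0\to w$ and $J_t\to0$. Then $w\in\cV^\perp$ and $\Pi_+w=0$ for all $w\in\cU$, which is (C). As $K_t$ decreases, (i) follows.

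Let $\mathcal X$ be the spectral subspace of $\mathbf H$ for $\Re\lambda<0$. We claim that every $\alpha\in\Xi$ can be written as
\begin{equation}\label{dec}
\alpha=x_0+\xi_0+w+\eta,\qquad(x_0,\xi_0)\in\mathcal X,\quad w\in\cU,\quad\eta\in\cV.
\end{equation}
Along the flow of $\mathbf H$,
\begin{equation}\label{diss}
-\frac{\dd}{\dd t}\langle x_t,\xi_t\rangle=d_t:=\langle x_t,Mx_t\rangle+\langle\xi_t,\Sigma\xi_t\rangle\ge0.
\end{equation}
So on the $2n$-dimensional space of solutions with $\xi_T=0$,
\[
|x_0+\xi_0|^2=|x_0|^2+|\xi_0|^2+2\int_0^Td_s\,\dd s.
\]
The map from this space to $\Xi$ given by $x_0+\xi_0$ is therefore injective, and hence onto. Letting $T\to\infty$ along a subsequence, we get a solution with $x_0+\xi_0=\alpha$ and $\int_0^\infty d_s\dd s<\infty$.

Subtract from this solution its spectral component in $\mathcal X$, and call the rest $(x',\xi')$. The functions $M^{1/2}x'$ and $\Sigma^{1/2}\xi'$ are square integrable exponential polynomials whose exponents have $\Re\lambda\ge0$. So they vanish. Then $\dot x'=\tilde Ax'$ and $\dot\xi'=-\tilde A^\top\xi'$, whence $x_0'\in\cU$ and $\xi_0'\in\cV$. This proves (\ref{dec}).

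The upper bound in (ii) follows from (\ref{dec}), (\ref{key}) and Lemma \ref{lem4}, because the solutions in $\mathcal X$ decay exponentially. For the lower bound, let $i\omega$ be an imaginary eigenvalue of $A|\cU$. Choose a real-linear functional $l:\Xi\to\mathbb C$, nonzero on $\cU$, such that $l\tilde A-i\omega l$ vanishes on $\cU$. Take a path with $x_t=0$ and continue it by zero. The form $\int_0^1|M^{1/2}e^{r\tilde A}x|^2\dd r$ has kernel $\cU$, so variation of constants gives
\[
\dist(x_s,\cU)^2\le c\int_s^{s+1}(|u_r|^2+\langle x_r,Mx_r\rangle)\dd r.
\]
Integrating the derivative of $e^{-i\omega s}l(x_s)$, we find
\[
|l(x_0)|\le c\int_0^t\bigl(\dist(x_s,\cU)+|u_s|\bigr)\dd s\le c\sqrt{tJ_t}.
\]
By (\ref{varw}), $|l(w)|^2\le ct\langle w,K_tw\rangle$ for $w\in\cU$ and $t\ge1$. This completes (ii).

Under (D) we have $\cU\times\cV\subseteq\mathcal X$. So by (\ref{dec}) the map $(x_0,\xi_0)\mapsto x_0+\xi_0$ sends $\mathcal X$ onto $\Xi$. By the symmetry of the spectrum, $\dim\mathcal X=2n$, the map is bijective and $\gamma>0$. On $\mathcal X$, (\ref{diss}) gives $\langle x_t,\xi_t\rangle=\int_t^\infty d_s\dd s\ge0$. Since $P_t^{\pm1}$ are bounded, (\ref{key}) is comparable to $|x_t|^2+|\xi_t|^2$. Thus $\|K_t\|\asymp\|e^{t\mathbf H}|_{\mathcal X}\|^2$, which is (iii).\hfill$\Box$

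\medskip
By (\ref{two}), these are the exact orders of the largest mean infidelity over initial states of bounded energy. Without a bound on the energy, the decisive property is observability.

\begin{theorem}\label{th4}
\begin{enumerate}
\item[(i)] If $\cU=0$, there is a random vector $\beta\in\mathbb C^n$, a fixed linear functional of the output on $[0,1]$, such that the Gaussian states $\pi_t^\beta=\pi_t^\alpha|_{\alpha=\beta}$ satisfy
\[
\sup_\rho\E_\rho\bigl[1-F(\pi_t^\rho,\pi_t^\beta)\bigr]\le c\,t^{2\nu-2}e^{-2\gamma t},\qquad t\ge1.
\]
The supremum is over all initial states.
\item[(ii)] If $\cU=0$ and $\rho$ is arbitrary, or if {\rm(D)} holds and $\tr\rho N<\infty$, then
\[
\limsup_{t\to\infty}t^{-1}\ln\|\pi_t^\rho-\pi_t^0\|\le-\gamma\qquad\PP_\rho\text{-almost surely}.
\]
Equality holds for some coherent states.
\item[(iii)] If $\cU\ne0$, then for every sequence $\epsilon_k\downarrow0$ there is an initial state such that almost surely $\dist(\pi_k^\rho,\mathcal G_k)\ge\epsilon_k$ for all large integers $k$.
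\end{enumerate}
\end{theorem}

\textbf{Proof.} (i) The vector of $\int_0^1\langle g,\dd Y\rangle$ has the $\h_0$-component $\int_0^1e^{sA^\top}\bar C^\top g_s\dd s$. These components fill $\cU^\perp=\h_0$. So there is a real-linear map $y:\h_0\to\cY_1$ of the form $y(f)=f\oplus y'(f)$. Define $\beta$ by $2\langle f,\beta\rangle=\Phi(y(f))$. Then
\[
(f|\beta)=\tfrac12\bigl(\Phi(y(f))+i\Phi(y(if))\bigr),\qquad a(f)=\tfrac12\bigl(\Phi(f)+i\Phi(if)\bigr).
\]
The difference of these operators acts on the noise alone. Hence, for every unit vector $\psi$ with finitely many quanta,
\begin{equation}\label{unb}
\bigl\|\bigl(a(f)-(f|\beta)\bigr)\,\psi\otimes|0\rangle\bigr\|=\tfrac12\|y'(f)+iy'(if)\|\le c|f|.
\end{equation}

Let $f_1,\dots,f_{2n}$ be a real orthonormal basis of $\cE_t$, $t\ge1$. By Lemma \ref{lem2} the $\h_0$-components $f_j^0$ satisfy $|f_j^0|^2\le\|K_t\|$. For each outcome, displace $\psi_t$ by $-p_{\mathfrak k_t}\beta$ and apply Lemma \ref{lem1} with (\ref{hatp}). For $\rho=|\psi\rangle\langle\psi|$ this gives
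\[
\ell_t^\rho\bigl(1-F(\pi_t^\rho,\pi_t^\beta)\bigr)\le\tfrac32\sum_j\bigl\|\bigl(a(f_j)-(f_j^0|\beta)\bigr)\psi_t\bigr\|^2.
\]
On $\psi\otimes|0\rangle$ we have $a(f_j)=a(f_j^0)$. So by (\ref{unb}) the $\PP_0$-mean of the right side is at most $c\|K_t\|$. The bound extends to all unit vectors by (\ref{lip}), and to all states by subadditivity. Now use Theorem \ref{th3}(iii).

(ii) If $\tr\rho N<\infty$, let $B$ be the whole sample space. If $\cU=0$, let $B=\{|\beta|\le m\}$ with a fixed $m$. In both cases
\[
\E_\rho[1_B\Delta_t^\rho]=O(\|K_t\|).
\]
In the first case this is (\ref{main}). In the second it follows from (i), since (\ref{fvg}) and the triangle inequality for $b$ give
\[
\Delta_t^\rho\le4\bigl(1-F(\pi_t^\rho,\pi_t^\beta)\bigr)+4\langle\beta,K_t\beta\rangle.
\]
Apply (\ref{max}) with $t=k$ and $\epsilon=k^2\|K_k\|$. By the Borel--Cantelli lemma, $\Delta_t^\rho=O(t^{2\nu}e^{-2\gamma t})$ almost surely on $B$. Letting $m\to\infty$ and using (\ref{fvg}), we get the inequality.

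For a coherent state put $\kappa_t=\langle\alpha,K_t\alpha\rangle$. The norm $\|\pi_t^\alpha-\pi_t^0\|$ is at least the variation distance of $\mathcal N(2\sqrt{\kappa_t},1)$ and $\mathcal N(0,1)$, which is of order $\sqrt{\kappa_t}$. By Theorem \ref{th3}(iii), equality holds for at least one vector $\alpha$ in any real basis of $\Xi$.

(iii) Take $0\ne w\in\cU$, and put $\kappa_t=\langle w,K_tw\rangle$, which is positive by (\ref{K}). Let $\mu$ be a discrete probability measure on $[0,\infty)$ with $\mu\{0\}\ge\frac12$, and $\rho=\int|sw\rangle\langle sw|\,\mu(\dd s)$. Since $p_{\cY_t}w=0$, (\ref{coh}) gives $\pi_t^\rho=\int\pi_t^{sw}\mu(\dd s)$. In the state $\pi_k^\rho$ the field $\Phi(p_{\cE_k}w)/\sqrt{\kappa_k}$ therefore has the law
\[
\lambda_k=\int\mathcal N(2s\sqrt{\kappa_k},1)\,\mu(\dd s),\qquad\lambda_k[-1,1]>\tfrac13.
\]
The normal laws which give $[-1,1]$ a mass of at least $\frac16$ form a tight family. Choose $z_k>0$ so that each of them gives $[z_k,\infty)$ a mass of at most $\epsilon_k$. Fix $k_0$ with $\epsilon_{k_0}\le\frac18$. For $k\ge k_0$ let $\mu$ put the mass $4(\epsilon_k-\epsilon_{k+1})$ at the point $\max_{j\le k}z_j/(2\sqrt{\kappa_j})$, and put the rest at $0$. Then $\lambda_k[z_k,\infty)\ge2\epsilon_k$ for $k\ge k_0$. Every normal law thus differs from $\lambda_k$ by at least $\epsilon_k$ on $[-1,1]$ or on $[z_k,\infty)$.\hfill$\Box$

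\medskip
\textbf{Example.} Let $n=1$, $a=\frac12(R_1+iR_2)$, and let the observation be complete. By Lemma \ref{lem2}, $K_t$ is a number, and (\ref{exact}) becomes
\[
\E_\rho F(\pi_t^\rho,\pi_t^0)=\tr\rho\,(1-K_t)^N .
\]
For $G=0$, equations (\ref{ric}) and (\ref{psi}) are diagonal in each of the following cases:
\[
\begin{array}{l|c|c|c|c}
\text{coupling}&\tilde A&M&\Sigma&K_t\\ \hline
L=(a^*,-ia^*)/\sqrt2&0&\frac12&\frac12&e^{-t}\\
L=a&\mathrm{diag}(\frac12,-\frac12)&\mathrm{diag}(1,0)&\mathrm{diag}(0,1)&e^{-t}\\
L=\frac12R_1&0&\mathrm{diag}(1,0)&\mathrm{diag}(0,1)&(1+t)^{-1}\\
L=a^*&\mathrm{diag}(-\frac12,\frac12)&\mathrm{diag}(1,0)&\mathrm{diag}(0,1)&(2-e^{-t})^{-1}
\end{array}
\]
The first line is the unstable oscillator under complex observation considered in \cite{Bel}. It is observable, so all its states collapse exponentially. The second system is detectable but not observable, and some of its states collapse arbitrarily slowly. The third is not detectable, yet all its states collapse to pure Gaussian ones. The fourth is the same unstable oscillator as the first, with a complete real observation, and here the collapse fails.

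Finally, take the free particle of \cite{BDK}, with Hamiltonian $p^2/2m$, $L=\sqrt\lambda\,x$ and $[x,p]=i$. Here $\cU=0$, and the eigenvalues of $\mathbf H$ are $(\pm1\pm i)\sqrt{\lambda/m}$. Theorem \ref{th4} gives collapse with the exponent $\gamma=\sqrt{\lambda/m}$, uniformly in the mean over all pure and mixed initial states.

\section{Conclusion}

The Riccati equation of the quantum Kalman filter controls the posterior dynamics of all initial states. Through the operator $K_t$ it decides whether the preparation is forgotten and the posterior state becomes Gaussian, and it gives the speed of this process with constants independent of the system. In the stationary case with finitely many modes there are three thresholds. Condition (C) is equivalent to the collapse of all states, detectability to their exponential collapse at finite energy, and observability to their exponential collapse without restriction.

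One quantitative point remains open. The best constant in Lemma \ref{lem1}, and in the first bound of (\ref{main}), lies between $2$ and $3$, and we have not determined it. In the pure case the exact formula (\ref{exact}) makes it unnecessary.

\end{document}
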